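\documentclass[reqno,oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\supp}[1]{\mathrm{supp}(#1)}
\newcommand{\FSym}{\mathrm{FSym}(\Z)}
\newcommand{\Sh}{\mathsf{Shuffler}(\Z)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\title[The lampshuffler boundary without entropy]{The Poisson boundary of the lampshuffler group over $\Z$, without entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Silva showed that a random walk on $\FSym\rtimes\Z$ with a finite first moment and a transient projection to $\Z$ has the limit of its permutation coordinate as its Poisson boundary. We give a short self-contained proof that uses no entropy theory. Conditioning on the limit produces infinitely many group elements that the walk visits with probability bounded away from zero. Compactness and two classical zero--one laws then give the theorem. The proof also covers some measures of infinite entropy.
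\end{abstract}

\maketitle

\section{Introduction}

The \emph{lampshuffler group} $\Sh\coloneqq\FSym\rtimes\Z$ consists of the pairs $(f,x)$, where $f$ is a finitely supported permutation of $\Z$ and $x$ is an integer. A probability measure $\mu$ on this group defines a random walk $w_n=(F_n,S_n)$, the product of $n$ independent elements of law $\mu$. We call $F_n$ its \emph{permutation coordinate} and $S_n$ its \emph{projection} to $\Z$. To identify the \emph{Poisson boundary} of the walk is to find a concrete random variable that determines all shift-invariant events of the trajectory. Silva \cite[Lemma 1.1 and Theorem 1.2]{Silva} proved that the pointwise limit of $F_n$ is such a variable when $\mu$ has a finite first moment and the projection is transient. This paper gives a simpler proof of his theorem.

Define the \emph{reach} of an element of $\Sh$ by
\[
r(f,x)\coloneqq\max\big\{|y| : y\in\supp{f}\cup\{x\}\big\},
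\]
and say that $\mu$ has \emph{finite mean reach} if $\sum_g r(g)\mu(g)<\infty$. A finite first moment implies finite mean reach (Lemma \ref{lem:reach}), and we use the moment assumption in no other way. We begin with the existence of the limit.

\begin{lem}\label{lem:stab}
If $\mu$ has finite mean reach and a transient projection to $\Z$, then almost surely each sequence $(F_n(y))_{n\ge0}$, $y\in\Z$, is eventually equal to a constant $F_\infty(y)$.
\end{lem}

The theorem takes the following form. The support of $\mu$ is not required to generate the group.

\begin{thm}\label{thm:main}
Let $\mu$ be a probability measure on $\Sh$ whose projection to $\Z$ is transient. Suppose that $\mu$ has a finite first moment or, more generally, finite mean reach. Then the space of injective functions $\Z\to\Z$, equipped with the law of $F_\infty$, is the Poisson boundary of $(\Sh,\mu)$.
\end{thm}

The only earlier proof we know of in the first moment case is that of \cite{Silva}. It rests on Kaimanovich's conditional entropy criterion \cite[Theorem 4.6]{Kai00}. There, $F_\infty$ determines $F_n$ outside a window of length proportional to $\varepsilon n$. Such a window has too many permutations for the criterion, so one must also bound the total displacement of $F_n$ and count the permutations that obey the bound.

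We use a window of \emph{fixed} length. This removes the displacement estimate and the asymptotic count. It also lets us replace the entropy criterion by a soft argument (Proposition \ref{prop:criterion}), which we prove in full. The only outside results we need are from a first course in probability theory: the law of large numbers, the recurrence of centered random walks on $\Z$, the existence of conditional distributions, martingale convergence, and the zero--one laws of L\'evy and Kolmogorov. As a by-product, Theorem \ref{thm:main} applies to some measures of infinite entropy (Example \ref{ex:entropy}), which lie outside the scope of \cite{Silva}.

Several of our ideas have precedents for wreath products. The Poisson boundary of a lamplighter walk over $\Z^d$ with a finite first moment and non-zero drift was found by Kaimanovich \cite[Theorem 3.6.6]{Kai01}. Frisch and Silva \cite{FS} treat all wreath products, assuming finite entropy and stabilization of the lamps. Both results use entropy. The use of cutpoints to identify a boundary goes back to James and Peres \cite{JP}. The closest antecedent of our Lemma \ref{lem:window} is due to Lyons and Peres \cite[Section 3]{LP}. For lamplighter walks of bounded range over a tree with a fixed end, they catch the walk near an exit time in a set of bounded size that depends only on the final lamps, and then apply an entropy criterion. For the nearest neighbor case of that problem, Sava \cite[Section 5.4]{Sava} had used cut times to show that the Poisson boundary has finite fibers over the limit configurations, which is close in spirit to Step 1 of Proposition \ref{prop:criterion}. Step 2 is a relative form of the known fact that a Poisson boundary is either trivial or non-atomic (see \cite{Kai95}), and we claim no novelty for that principle.

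\subsection{Organization}
Section \ref{sec:group} fixes notation for the group. Section \ref{sec:boundaries} recalls $\mu$-boundaries and proves the maximality criterion. Lemma \ref{lem:stab} is proved in Section \ref{sec:stab}, and Theorem \ref{thm:main} in Section \ref{sec:proof}.

\section{The lampshuffler group}\label{sec:group}

For $x\in\Z$ and $\varphi:\Z\to\Z$, put $(x\cdot\varphi)(y)\coloneqq x+\varphi(y-x)$. Multiplication in $\Sh$ is given by
\[
(f,x)(f',x')=\big(f\circ(x\cdot f'),\,x+x'\big).
\]
The group acts by $(f,x)\varphi\coloneqq f\circ(x\cdot\varphi)$ on the space $\mathcal F$ of injective functions $\Z\to\Z$, which is a closed subset of $\Z^\Z$. A measure $\mu$ has a \emph{finite first moment} if $\sum_g\|g\|\mu(g)<\infty$, where $\|\cdot\|$ is the word length for some finite symmetric generating set.

\begin{lem}\label{lem:reach}
A probability measure on $\Sh$ with a finite first moment has finite mean reach.
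\end{lem}
\begin{proof}
The support of $f\circ(x\cdot f')$ lies in $\supp f\cup(x+\supp{f'})$, so $r(gg')\le r(g)+r(g')$. Hence $r(g)\le C\|g\|$, where $C$ is the largest reach of a generator.
\end{proof}

\section{Random walks and Poisson boundaries}\label{sec:boundaries}

\subsection{Boundaries}
In this section $G$ is any countable group and $\mu$ is any probability measure on $G$. We work on the space of sequences of increments $(g_1,g_2,\ldots)$, with the product measure $\P=\mu^{\mathbb N}$ and the shift $\theta(g_1,g_2,\ldots)=(g_2,g_3,\ldots)$. The walk is $w_0=e$, $w_n=g_1\cdots g_n$. An event is \emph{invariant} if it has the form $\{(w_n)_{n\ge0}\in A'\}$, where $A'$ is a measurable set of paths in $G$ such that $(x_0,x_1,\ldots)\in A'$ if and only if $(x_1,x_2,\ldots)\in A'$.

Let $\xi$ be a random variable of law $\lambda$ with values in a standard Borel $G$-space $B$, and write $\xi_n\coloneqq\xi\circ\theta^n$. The space $(B,\lambda)$ is a \emph{$\mu$-boundary} if
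\begin{equation}\label{eq:equiv}
\xi=w_n\xi_n\quad\text{almost surely, for all }n\ge0.
\end{equation}
This expresses $\xi$ as one and the same function of $(w_n,w_{n+1},\ldots)$ for every $n$, so the events of $\sigma(\xi)$ are invariant up to null sets. The $\mu$-boundary is the \emph{Poisson boundary} if, conversely, every invariant event belongs to $\sigma(\xi)$ up to a null set. We write $\P^b$, $b\in B$, for the conditional distribution of $\P$ given $\xi=b$.

\subsection{The bottleneck criterion}

\begin{defn}
A point $b\in B$ \emph{has bottlenecks} if there are $\delta>0$ and infinitely many $q\in G$ such that $\P^b(w_n=q\text{ for some }n)\ge\delta$.
\end{defn}

Recall L\'evy's zero--one law: under any probability measure on the space of increments, the conditional probability of an event given $g_1,\ldots,g_n$ converges almost surely to the indicator of that event.

\begin{prop}\label{prop:criterion}
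If the points with bottlenecks have positive measure in a $\mu$-boundary $(B,\lambda)$, then $(B,\lambda)$ is the Poisson boundary of $(G,\mu)$.
\end{prop}
\begin{proof}
Fix an invariant event $A=\{(w_n)_n\in A'\}$ and put $u(g)\coloneqq\P((gw_n)_n\in A')$. By the Markov property, $u(hw_n)$ is a bounded martingale for each $h\in G$, and $u(w_n)=\P(A\mid g_1,\ldots,g_n)\to\mathbf 1_A$ almost surely.

View $u$ as a point of the compact metrizable space $K\coloneqq[0,1]^G$, on which $G$ acts continuously by $(gz)(h)\coloneqq z(hg)$. By martingale convergence, the limit
\[
\zeta\coloneqq\lim_{n\to\infty}w_nu\in K
\]
exists almost surely. It satisfies $\zeta(e)=\mathbf 1_A$ and $\zeta=w_n\zeta_n$, where $\zeta_n\coloneqq\zeta\circ\theta^n$. Let $\nu_b$ be the law of $\zeta$ under $\P^b$, and let
\[
m(b)\coloneqq\max_{z\in K}\nu_b(\{z\}).
\]
This function is measurable, being an upper semicontinuous function of $\nu_b$. It suffices to prove that $m=1$ almost everywhere. Indeed, almost every $\nu_b$ is then a point mass, so $\P^b(A)\in\{0,1\}$, and $A\in\sigma(\xi)$ up to a null set.

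\smallskip
\emph{Step 1: $\nu_b$ has an atom for a set of $b$ of positive measure.}
Let $b$ have bottlenecks. After discarding a null set of $b$, we may assume that $w_nu\to\zeta$ holds $\P^b$-almost surely. Take distinct elements $q_1,q_2,\ldots$, each visited with $\P^b$-probability at least $\delta>0$. By compactness we may pass to a subsequence for which $q_ju$ converges to some $z\in K$. By the reverse Fatou lemma, with $\P^b$-probability at least $\delta$ the walk visits infinitely many of the $q_j$. On this event a subsequence of $w_nu$ tends to $z$, so $\zeta=z$. Thus $\nu_b(\{z\})\ge\delta$.

\smallskip
\emph{Step 2: $m=1$ almost everywhere.}
The pair $(\xi_n,\zeta_n)$ has the law of $(\xi,\zeta)$ and is independent of $g_1,\ldots,g_n$. Hence the conditional law of $\zeta=w_n\zeta_n$ given $(\xi_n,g_1,\ldots,g_n)$ is $w_n\nu_{\xi_n}$. By \eqref{eq:equiv}, this conditioning is the same as conditioning on $(\xi,g_1,\ldots,g_n)$. So for almost every $b$ and all $n$ we have the equality of measures on $K$
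\[
\P^b(\zeta\in\cdot\mid g_1,\ldots,g_n)=w_n\nu_{\xi_n}\qquad\P^b\text{-almost surely}.
\]
(It is enough to check it on a countable generating algebra, so a single null set of $b$ serves for all Borel subsets of $K$.) For such a $b$, and an atom $z$ of $\nu_b$, we get
\[
m(\xi_n)\ \ge\ \P^b(\zeta=z\mid g_1,\ldots,g_n)\ \xrightarrow[n\to\infty]{}\ \mathbf 1_{\{\zeta=z\}}\qquad\P^b\text{-almost surely},
\]
by L\'evy's law. Therefore $\P^b(m(\xi_n)\to1)>0$, and Step 1 gives $\P(m(\xi_n)\to1)>0$.

Since $\xi_n$ depends only on $g_{n+1},g_{n+2},\ldots$, Kolmogorov's zero--one law shows that $m(\xi_n)\to1$ almost surely. Every $\xi_n$ has law $\lambda$, so $\int m\,d\lambda=\lim_n\E(m(\xi_n))=1$.
\end{proof}

\section{Stabilization of the permutation coordinate}\label{sec:stab}

From now on $G=\Sh$, and $\mu$ has finite mean reach and a transient projection to $\Z$. Write $g_n=(\sigma_n,X_n)$ and $r_n\coloneqq r(g_n)$. The variable $X_1$ is integrable because $|X_1|\le r_1$. A random walk on $\Z$ with integrable steps of mean zero is recurrent \cite{CF}, so $\E(X_1)\ne0$. Conjugation by the reflection $y\mapsto-y$ gives an automorphism of $G$ that preserves the reach and changes the sign of the projection. We may therefore assume that $\E(X_1)>0$.

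The $n$-th step of the walk takes place in the interval
\[
I_n\coloneqq[S_{n-1}-r_n,\ S_{n-1}+r_n].
\]
More precisely, since $S_n=S_{n-1}+X_n$ and $F_n=F_{n-1}\circ(S_{n-1}\cdot\sigma_n)$, we have
\begin{equation}\label{eq:local}
S_{n-1},S_n\in I_n\qquad\text{and}\qquad F_n(y)=F_{n-1}(y)\ \text{ for all }y\notin I_n.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:stab}]
The strong law of large numbers gives $S_n/n\to\E(X_1)>0$ and $r_n/n\to0$. Hence
\begin{equation}\label{eq:escape}
\min I_n\to+\infty\quad\text{almost surely}.
\end{equation}
Each $y$ thus lies in only finitely many $I_n$, and the lemma follows from \eqref{eq:local}.
\end{proof}

The limit $F_\infty$ is injective because every $F_n$ is. Letting $k\to\infty$ in the permutation coordinate of $w_{n+k}=w_n(g_{n+1}\cdots g_{n+k})$ shows that $\xi=F_\infty$ satisfies \eqref{eq:equiv}. So $\mathcal F$, with the law $\lambda$ of $F_\infty$, is a $\mu$-boundary.

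\section{Proof of the main theorem}\label{sec:proof}

It remains to find bottlenecks. The idea is to stop the walk at the first step that reaches a given site $x$. With good probability that step is short and no later step reaches far to the left of $x$. The permutation coordinate then already equals $F_\infty$ to the left of a bounded window around $x$, and it is still the identity to the right of that window.

\subsection{The proof}

\begin{lem}\label{lem:window}
For integers $R,x\ge0$ and $\varphi\in\mathcal F$, let $Q_x(\varphi)$ be the set of $(f,s)\in\Sh$ such that
\[
|s-x|\le3R,\qquad f(y)=\varphi(y)\ \text{ for }y<x-3R,\qquad f(y)=y\ \text{ for }y>x+3R.
\]
There is an $R$ such that, for every $x\ge0$, the walk visits $Q_x(F_\infty)$ with probability at least $1/2$.
\end{lem}
\begin{proof}
The expected number of visits of $(S_n)_n$ to any given site is at most $\Gamma\coloneqq\sum_{n\ge0}\P(S_n=0)$, which is finite by transience. Since $r_n$ is independent of $S_{n-1}$, for every $x$ we have
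\begin{equation}\label{eq:long}
\begin{aligned}
\sum_{n\ge1}\P(x\in I_n,\ r_n>R)&=\sum_{k>R}\P(r_1=k)\sum_{n\ge1}\P(|S_{n-1}-x|\le k)\\
&\le\Gamma\sum_{k>R}(2k+1)\P(r_1=k).
\end{aligned}
\end{equation}
Using $\E(r_1)<\infty$ and \eqref{eq:escape}, choose $R$ so large that the last expression is at most $1/4$ and
\begin{equation}\label{eq:back}
\P\big(I_n\subseteq[-R,\infty)\text{ for all }n\ge1\big)\ge3/4.
\end{equation}

Fix $x\ge0$, and let $T$ be the first $n\ge1$ with $\max I_n\ge x$. This is a stopping time, and it is finite by \eqref{eq:escape}. We have $S_{T-1}\le x$, because either $T=1$ or $S_{T-1}\in I_{T-1}$. Hence $x\in I_T$, and \eqref{eq:long} gives $\P(r_T>R)\le1/4$. By \eqref{eq:back} and the strong Markov property at $T$, it follows that with probability at least $1/2$ we have both
\[
I_T\subseteq[x-2R,x+2R]\qquad\text{and}\qquad I_n\subseteq[S_T-R,\infty)\ \text{ for all }n>T.
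\]
Apply \eqref{eq:local} on this event. First, $|S_T-x|\le2R$. Next, a site $y<x-3R$ lies in no $I_n$ with $n>T$, so $F_T(y)=F_\infty(y)$. Finally, a site $y>x+3R$ lies in no $I_n$ with $n\le T$, so $F_T(y)=y$. Thus $w_T\in Q_x(F_\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:reach}, $\mu$ has finite mean reach in either case. Take $R$ from Lemma \ref{lem:window}. Two bijections of $\Z$ that agree outside $[x-3R,x+3R]$ differ by a permutation of this interval. So for all $x$ and $\varphi$,
\[
|Q_x(\varphi)|\le N\coloneqq(6R+1)\cdot(6R+1)!.
\]

Let $p_x(\varphi)$ be the $\P^\varphi$-probability that the walk visits $Q_x(\varphi)$. Lemma \ref{lem:window} says that $\int p_x\,d\lambda\ge1/2$ for all $x\ge0$. By the reverse Fatou lemma, $\limsup_{x\to\infty}p_x(\varphi)>1/4$ for a set of $\varphi$ of positive measure. For such a $\varphi$ and infinitely many $x$, some element of $Q_x(\varphi)$ is visited with $\P^\varphi$-probability at least $1/(4N)$. Infinitely many of these elements are distinct, since the projection of $Q_x(\varphi)$ to $\Z$ lies within $3R$ of $x$. So $\varphi$ has bottlenecks, and Proposition \ref{prop:criterion} shows that $(\mathcal F,\lambda)$ is the Poisson boundary.
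\end{proof}

\subsection{A measure of infinite entropy}
A finite first moment implies finite entropy, whereas finite mean reach does not.

\begin{exmp}\label{ex:entropy}
Choose $k\ge2$ with probability $a_k$ proportional to $(k\log k)^{-2}$, and then a uniform permutation $\sigma$ of $\{1,\ldots,k\}$. Let $\mu$ be the law of $(\sigma,1)$. Its mean reach is at most $\sum_kka_k<\infty$, and $S_n=n$, so Theorem \ref{thm:main} applies. By concavity, the entropy of $\mu$ is at least $\sum_ka_k\log k!=\infty$. The Poisson boundary is non-trivial, because $F_\infty(1)=\sigma_1(1)$ is not almost surely constant.
\end{exmp}

\end{document}
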